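\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\g{\mathfrak g}
\newcommand\bfr{\mathfrak b}
\newcommand\tfr{\mathfrak t}
\newcommand\afr{\mathfrak a}
\newcommand\lfr{\mathfrak l}
\newcommand\kfr{\mathfrak k}
\newcommand\m{\mathfrak m}
\newcommand\C{\mathbb C}
\newcommand\Oo{\mathcal O}
\newcommand\rk{\operatorname{rk}}
\newcommand\codim{\operatorname{codim}}
\newcommand\td{\operatorname{tr.deg}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Der{\operatorname{Der}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\SL{\operatorname{SL}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Sp{\operatorname{Sp}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Que}[Thm]{Question}
\numberwithin{equation}{section}
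\title{On fibers of chains of shifted invariant moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Losev proved that the invariant moment map of a Hamiltonian action of a reductive group on an affine symplectic variety is equidimensional. We prove the same for the finer maps obtained from it by Thimm's method and by the shift of the argument, for arbitrary chains of reductive subgroups and arbitrary shifts compatible with the chain. We also show that a family of commuting functions which is equidimensional on the closure of the moment image stays equidimensional after composition with the moment map.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Consider a Hamiltonian action of a connected compact Lie group on a compact connected symplectic manifold. The moment map followed by the projection to a Weyl chamber is the \emph{invariant moment map}. Its image is convex and its fibers are connected \cite{Ki}. Its components Poisson commute, and Thimm \cite{Th} noticed that one gets larger commuting families by putting together the invariant moment maps of a chain of subgroups. The Gelfand--Tsetlin systems of \cite{GS} arise in this way. Lane \cite{La} proved that convexity and connectedness persist for these finer maps.

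For complex reductive groups, the basic theorem on the invariant moment map concerns the dimensions of its fibers. Our aim is to extend that theorem to the finer maps.

We work over $\C$. Let $G$ be a connected reductive group, and identify $\g^*$ with $\g$. By a \emph{Hamiltonian $G$-variety} we mean an irreducible, generically symplectic Poisson variety $X$ with an action of $G$ and an equivariant moment map $\mu_G:X\to\g$. Let $\chi_G:\g\to\C^{\rk G}$ be given by homogeneous free generators of $\C[\g]^G$. The invariant moment map is $\psi_G=\chi_G\circ\mu_G$.

A morphism $\Phi$ from an irreducible variety to some $\C^N$ will be called a \emph{system}. Its \emph{rank} $\rk\Phi$ is the dimension of the closure of its image. It is \emph{equidimensional} if all irreducible components of its nonempty fibers have codimension $\rk\Phi$. A system on a Poisson variety is \emph{involutive} if its components Poisson commute.

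Losev \cite[Theorem 1.1]{Lo} proved that $\psi_G$ is equidimensional when $X$ is smooth, affine and symplectic. Cotangent bundles and symplectic modules had been treated by Knop \cite{Kn1,Kn3}.

For $a\in\g$ let $\chi^a_G(\xi)$ be the collection of coefficients of the polynomial $t\mapsto\chi_G(\xi+ta)$. This is the argument shift system of Mishchenko and Fomenko \cite{MF}. We call
$$\psi^a_G=\chi^a_G\circ\mu_G$$
the \emph{shifted invariant moment map}. The components of $\psi_G$ are among those of $\psi_G^a$. Here is our main result.

\begin{Thm}\label{Thm:chain}
Let $X$ be a Hamiltonian $G$-variety, let $G=G_1\supset G_2\supset\dots\supset G_k$ be connected reductive subgroups, and let $a_i\in\g_i$. Suppose that $G_{i+1}$ centralizes $a_i$ for all $i<k$. Then the system
$$\Psi=(\psi_{G_1}^{a_1},\dots,\psi_{G_k}^{a_k})$$
is equidimensional.
\end{Thm}

Losev's theorem is contained in the case $k=1$, $a_1=0$. The variety $X$ need not be smooth or affine, but the point of the theorem is that the chain is arbitrary and that the $a_i$ need not be regular or semisimple. To our knowledge it is new already for symplectic modules. If $X$ is Cohen--Macaulay and $\overline{\Psi(X)}$ is smooth, it says that $X\to\overline{\Psi(X)}$ is flat.

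The closest earlier results with $k>1$ or with a nonzero shift concern $X=T^*G$, that is, systems on $\g$ itself.
\begin{itemize}
\item The case $k=2$ without shifts follows from \cite{Kn1}; compare \cite{CE}.
\item The chain $\GL_n\supset\dots\supset\GL_1$ without shifts is Ovsienko's theorem \cite{Ov}.
\item The case $k=1$ with $a_1$ regular is Moreau's theorem \cite{Mo}, which rests on the study of the nilpotent bicone in \cite{CM}.
\end{itemize}
The ranks of such systems on adjoint orbits are studied in \cite{Bo,PY}.

Statements about $\g$ do not pull back to $X$ formally, because $\mu_G$ is usually not equidimensional. Our second theorem says that involutive systems do not detect this failure.

\begin{Thm}\label{Thm:transfer}
Let $X$ be a Hamiltonian $G$-variety and $F$ an involutive system on $M=\overline{\mu_G(X)}$. If $F$ is equidimensional, then so is $F\circ\mu_G$. The converse holds when $\mu_G(X)=M$.
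\end{Thm}

Theorem \ref{Thm:chain} is proved by adding one group at a time. The induction carries along the following property, usually called noncommutative integrability.

\begin{defi}
An involutive system $\Phi$ on $X$ is \emph{integrable} if the field of rational functions Poisson commuting with $\Phi$ has transcendence degree $\dim X-\rk\Phi$.
\end{defi}

\begin{Thm}\label{Thm:add}
Let $\Phi$ be an equidimensional integrable system on a Hamiltonian $G$-variety $X$.
\begin{enumerate}
\item If $\Phi$ Poisson commutes with $\psi_G$, then $(\Phi,\psi_G)$ is equidimensional and integrable.
\item If $\Phi$ is $G$-invariant, then $(\Phi,\psi_G^a)$ is equidimensional and integrable for every $a\in\g$.
\end{enumerate}
\end{Thm}

By assertion 1, any finite family of pairwise commuting invariant moment maps on $X$ is jointly equidimensional, whether or not the groups are nested. For shifted maps this is false (Example \ref{Ex:commute}). Also, in contrast with \cite{La} and with \cite[Theorem 1.4]{Lo}, the map $\Psi$ can have irreducible general fibers and a disconnected special fiber, even on a symplectic module (Example \ref{Ex:disconnected}).

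Theorem \ref{Thm:chain} extends the freeness theorems of Kostant \cite{Ko} and Ovsienko \cite{Ov} to all chains.

\begin{Cor}\label{Cor:free}
For any chain $G=G_1\supset\dots\supset G_k$ of connected reductive groups, the centers of the algebras $U(\g_i)$ generate a polynomial subalgebra of $U(\g)$, and $U(\g)$ is a free left and right module over it.
\end{Cor}

The fibers of $\Psi$ are in general not $G$-stable, so we do not use slices. We work instead with a discrete valuation centered at a component of a fiber. Section \ref{S:prelim} prepares this tool. Section \ref{S:dim} contains the proofs of Theorem \ref{Thm:transfer} and of assertion 1 of Theorem \ref{Thm:add}. In Section \ref{S:shift} we treat shifts, finish the remaining proofs and give counterexamples. Two questions are stated in Section \ref{S:open}, and the notation is collected in Section \ref{S:not}.

\section{Preliminaries}\label{S:prelim}
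Subsection \ref{SS:ham} fixes conventions. In Subsection \ref{SS:coord} we attach coordinates and a valuation to a subvariety. In Subsection \ref{SS:KK} we study the behavior of the Kirillov--Kostant form under specialization. The index $G$ is omitted when there is only one group.

\subsection{Hamiltonian varieties and systems}\label{SS:ham}
We identify $\g^*$ with $\g$ by the trace form $(\cdot,\cdot)$ of a faithful module. The moment map of a reductive subgroup is then $\mu$ followed by the orthogonal projection.

The Poisson bivector is denoted by $\pi$, so that $\pi(df,dg)=\{f,g\}$. The skew-gradient of $f$ is the derivation $v(f)=\{\cdot,f\}$. For $u\in\g$ put $H_u=(\mu,u)$. The moment map condition says that $v(H_u)$ is the velocity field $u_*$. Thus
$$u_*\mu=[u,\mu],\qquad \{H_u,H_w\}=H_{[u,w]}.$$
Closed $G$-stable subvarieties of $\g$ carry the Lie--Poisson bracket, for which $v(f)_\xi=[\nabla f(\xi),\xi]$.

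Components of fibers of a system $\Phi$ always have codimension at most $\rk\Phi$, so equidimensionality amounts to the opposite inequality.

For a field $K\supset\C$ we write $\Der K$ for the space of $\C$-derivations of $K$. Derivations and Poisson brackets extend uniquely to algebraic extensions.

Let $\Phi$ be an involutive system on a Hamiltonian variety $X$, and put $K=\C(X)$. The skew-gradients $v(\Phi_i)$ span a subspace $V(\Phi)\subset\Der K$ of dimension $\rk\Phi$. It annihilates the Poisson centralizer $K^\Phi$ of $\Phi$. Hence $\td K^\Phi\leqslant\dim X-\rk\Phi$, and $\Phi$ is integrable if and only if every derivation annihilating $K^\Phi$ lies in $V(\Phi)$.

\subsection{Coordinates along a subvariety}\label{SS:coord}
Let $\Oo\supset\C$ be a discrete valuation ring with fraction field $K$, maximal ideal $\m$ and residue field $\kappa$. A derivation $D\in\Der K$ is \emph{logarithmic} if it preserves $\Oo$ and $\m$. Equivalently, $Df/f\in\Oo$ for all $f\in K^\times$. Such a derivation has a residue $\overline D\in\Der\kappa$.

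A logarithmic derivation stays logarithmic for any extension of the valuation to a finite extension of $K$. Indeed, the residue characteristic is zero. So after completion such an extension is an unramified one followed by the extraction of a root of a uniformizer, and the claim is clear for both steps.

\begin{Lem}\label{Lem:coord}
Let $Y$ be an irreducible variety of dimension $n$, $Z\subset Y$ a closed irreducible subvariety of codimension $c>0$, and $R$ the local ring of $Y$ along $Z$. Put $K=\C(Y)$.
\begin{enumerate}
\item Let $x_1,\dots,x_c$ be a system of parameters of $R$, and let $y_1,\dots,y_{n-c}\in R$ restrict to a transcendence basis of $\C(Z)$. Then the $x_i,y_j$ form a transcendence basis of $K$. There is a discrete valuation ring $\Oo$ of $K$ dominating $R$ for which all the derivations
$$x_1\partial/\partial x_i,\qquad \partial/\partial y_j$$
are logarithmic. On $\C(Z)\subset\kappa$ the residues of the former vanish, and the residues of the latter form a basis of $\Der\C(Z)$.
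\item Suppose $Z$ lies in a fiber of an equidimensional system $\Phi$ of rank $r$. Then there are polynomials $x_1,\dots,x_r$ in the components of $\Phi$ that define this fiber set-theoretically near $Z$ and form part of a system of parameters of $R$. A derivation of $K$ annihilates them if and only if it annihilates $\Phi$.
\end{enumerate}
\end{Lem}
\begin{proof}
Put $R'=R[x_2/x_1,\dots,x_c/x_1]$ and $\mathfrak p=\m_RR'$. A system of parameters is analytically independent \cite[Theorem 14.5]{Ma}. Therefore $R'/\mathfrak p$ is the polynomial ring over $\C(Z)$ in the classes of $x_2/x_1,\dots,x_c/x_1$. Let $\Oo$ be a discrete valuation ring of $K$ dominating $R'_{\mathfrak p}$.

The residues of the $x_i/x_1$ ($i>1$) and of the $y_j$ are algebraically independent. So these elements generate a field $K_0\subset\Oo$ of transcendence degree $n-1$. The nonzero element $x_1\in\m$ is transcendental over $K_0$. Thus $K$ is finite over $K_0(x_1)$, and $\Oo\cap K_0(x_1)=K_0[x_1]_{(x_1)}$. Our derivations preserve $K_0$ and $\C x_1$. Hence they are logarithmic for the last ring, and so for $\Oo$. The restriction of a residue to $\C(Z)$ is determined by its values on the $y_j$. This proves assertion 1.

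For assertion 2, choose $r$ regular functions on $\overline{\Phi(Y)}$ having $\Phi(Z)$ as an isolated common zero, and pull them back. Since $\Phi$ is equidimensional, $\dim R/(x_1,\dots,x_r)=c-r$. So these elements extend to a system of parameters. By assertion 1 they are algebraically independent, so the components of $\Phi$ are algebraic over $\C(x_1,\dots,x_r)$.
\end{proof}

\subsection{Specialization of the Kirillov--Kostant form}\label{SS:KK}
Let $K\supset\C$ be a field and $\xi\in\g(K)$. We call $D\in\Der K$ \emph{orbital} (for $\xi$) if $D\chi(\xi)=0$. The next lemma is a valuative form of the familiar compatibility between Kirillov--Kostant forms and the symplectic forms on twisted cotangent bundles of the flag variety; compare \cite[Section 3.3]{CG}.

\begin{Lem}\label{Lem:spec}
Let $D_1,D_2$ be orbital derivations.
\begin{enumerate}
\item There are $u_i\in\g(K)$ with $D_i\xi=[u_i,\xi]$. The element
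$$\omega_\xi(D_1,D_2):=(\xi,[u_1,u_2])\in K$$
does not depend on their choice.
\item Suppose $K$ is the fraction field of a discrete valuation ring $\Oo\supset\C$, that $\xi\in\g(\Oo)$, and that $D_1,D_2$ are logarithmic. Then $\omega_\xi(D_1,D_2)$ lies in $\Oo$, and its residue is $\omega_{\overline\xi}(\overline D_1,\overline D_2)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Fix a Borel subgroup $B$ and a maximal torus $T\subset B$. Extend $D_1,D_2$ to an algebraic closure $K'$ of $K$. Their common kernel $C$ is an algebraically closed field, and $\chi(\xi)$ is a $C$-point. A fiber of $\chi$ is a finite union of orbits. Hence $\xi=\Ad(g_0)\xi_0$ with $g_0\in G(K')$ and $\xi_0\in\bfr(C)$. Then $D_i\xi=[(D_ig_0)g_0^{-1},\xi]$. The linear equations for $u_i$ are thus solvable over $K'$, and so over $K$. Independence of the choice follows from invariance of $(\cdot,\cdot)$.

We claim that for \emph{every} presentation $\xi=\Ad(g)\eta$ with $g\in G(K')$ and $\eta\in\bfr(K')$ we have
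\begin{equation}\label{eq:omega}
\omega_\xi(D_1,D_2)=(\eta,[w_1,w_2])-(D_1\eta,w_2)+(D_2\eta,w_1),
\end{equation}
where $w_i=g^{-1}D_ig$. We use differential forms of $K'$ over $C$. By the Maurer--Cartan equation, the two sides of \eqref{eq:omega} are the values on $D_1,D_2$ of the forms $-d(\xi_0,g_0^{-1}dg_0)$ and $-d(\eta,g^{-1}dg)$. The Bruhat decomposition gives $g_0=gb_1\dot wb_2$ with $b_1,b_2\in B(K')$ and $\dot w\in G(\C)$. Therefore
$$(\xi_0,g_0^{-1}dg_0)=(\eta,g^{-1}dg)+(\eta,db_1\,b_1^{-1})+(\xi_0,b_2^{-1}db_2).$$
The last two terms depend only on the $\tfr$-components of $\eta,\xi_0$ and on the $T$-components of $b_1,b_2$. These $\tfr$-components lie in $\tfr(C)$, because the finite map $\chi|_\tfr$ sends them to $\chi(\xi)$. So the last two terms are $C$-linear combinations of forms $df/f$, and they are closed. This proves \eqref{eq:omega}.

In assertion 2 we may replace $K$ with a finite extension and assume that $\xi$ lies in the Borel subalgebra given by a $K$-point of $G/B$. This point extends to an $\Oo$-point, since $G/B$ is complete. It lifts to $g\in G(\Oo)$, since $G\to G/B$ is Zariski locally trivial. Now $\eta=\Ad(g^{-1})\xi\in\bfr(\Oo)$. It remains to apply \eqref{eq:omega} over $K$ and over $\kappa$.
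\end{proof}

\begin{defi}\label{defi:rho}
Let $Y$ be an irreducible variety with a morphism $\xi:Y\to\g$, viewed as an element of $\g(\C(Y))$. The orbital derivations form a subspace of codimension $e(Y)=\rk(\chi\circ\xi)$ in $\Der\C(Y)$. Let $2j(Y)$ be the rank of $\omega_\xi$ on this subspace. Put
$$\rho(Y)=e(Y)+j(Y).$$
\end{defi}

Below $\xi$ is an inclusion or a restriction of $\mu$. Call a space of derivations \emph{null} if it consists of orbital derivations and $\omega_\xi$ vanishes on it. Then $\rho(Y)$ is the least codimension of a null subspace, and this remains true after extension of scalars. Also $\rho(Y)=\rho(\overline{\xi(Y)})$, since derivations of a subfield extend to the whole field.

Let $M\subset\g$ be a closed irreducible $G$-stable subvariety. Put $d=\rk(\chi|_M)$, and let $2h$ be the maximal dimension of an orbit in $M$. By Lemma \ref{Lem:spec}, the map $D\mapsto D\xi$ identifies the orbital derivations of $K=\C(M)$ with the symplectic space $[\g(K),\xi]$. Hence
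\begin{equation}\label{eq:M}
\dim M=d+2h,\qquad\rho(M)=d+h.
\end{equation}

\begin{Lem}\label{Lem:semicont}
Let $F$ be an equidimensional involutive system of rank $s$ on $M$. Then $\rho(\Lambda)\leqslant d+h-s$ for every closed irreducible subvariety $\Lambda$ of a fiber of $F$.
\end{Lem}
\begin{proof}
We may assume $\Lambda\neq M$. Let $\mathcal D\subset\Der\C(M)$ be the annihilator of $F$. The $v(F_i)$ span an isotropic space of orbital derivations. Let $N$ be a Lagrangian subspace containing it. For orbital $D$ we have $\omega_\xi(v(F_i),D)=DF_i$, so $N\subset\mathcal D$. By \eqref{eq:M}, $\dim\mathcal D/N=d+h-s$.

Apply Lemma \ref{Lem:coord} to $\Lambda\subset M$, with $x_1,\dots,x_s$ taken from $F$. The derivations $x_1\partial/\partial x_i$ ($i>s$) and $\partial/\partial y_j$ form a basis of $\mathcal D$. Their $\Oo$-span $\mathcal D_0$ consists of logarithmic derivations, and the residue map
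$$\mathcal D_0\to\kappa\otimes_{\C(\Lambda)}\Der\C(\Lambda)$$
is surjective. The module $N\cap\mathcal D_0$ is a direct summand of $\mathcal D_0$ of corank $d+h-s$. So its image has codimension at most $d+h-s$. This image is null by Lemma \ref{Lem:spec}.
\end{proof}

\section{Dimensions of fibers}\label{S:dim}
In this section $X$ is a Hamiltonian $G$-variety of dimension $n$, $K=\C(X)$, $M=\overline{\mu(X)}$, and $d,h$ are as in \eqref{eq:M}. Note that $d=\rk\psi$.

In Subsection \ref{SS:action} we prove assertion 1 of Theorem \ref{Thm:add} by means of action and angle variables on a finite cover of $X$. In Subsection \ref{SS:rel} we bound the codimension of a subvariety in terms of $\rho$. Theorem \ref{Thm:transfer} is deduced in Subsection \ref{SS:transfer}.

\subsection{Adding an invariant moment map}\label{SS:action}
The torus action in the next lemma goes back to Guillemin and Sternberg \cite{GS}. For algebraic cotangent bundles it appears in \cite{Kn2}.

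\begin{Lem}\label{Lem:torus}
There are an irreducible variety $\widehat X$ with a finite surjective morphism to $X$, a subtorus $A\subset T$, a morphism $p:\widehat X\to\afr$ with $\chi\circ p=\psi$, and an action of $A$ on a smooth dense open subset $U\subset\widehat X$ with the following property. The velocity field of $\lambda\in\afr$ is $v(p_\lambda)$, where $p_\lambda=(p,\lambda)$.
\end{Lem}
\begin{proof}
Let $\widehat X$ be an irreducible component of $\{(x,p)\in X\times\tfr\mid\psi(x)=\chi(p)\}$ that maps onto $X$. The connected group $G$ acts on it through the first factor. Let $L$ be the centralizer of $p(\widehat X)$ in $G$. This is a Levi subgroup, and we put $A=Z(L)^\circ$. Let $U$ be the set of smooth points $x\in\widehat X$ at which $\widehat X\to X$ is \'etale and $Z_G(p(x))=L$. It is dense, open and $G$-stable.

For $x\in U$ the semisimple part of $\mu(x)$ is conjugate to $p(x)$. So there is a unique coset $gL$ such that
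\begin{equation}\label{eq:jordan}
\mu(x)=\Ad(g)(p(x)+\nu),\qquad\nu\in\lfr\text{ nilpotent}.
\end{equation}
The map $x\mapsto gL$ is $G$-equivariant and has a closed graph. We may therefore shrink $U$, keeping it $G$-stable, so that this map is a morphism. Then $z\cdot x=gzg^{-1}x$ defines an action of $A$ on $U$. The velocity of $\lambda$ at $x$ is the value at $x$ of $u_*$, where $u=\Ad(g)\lambda$.

Choose $g$ locally as a holomorphic function of $x$ and differentiate \eqref{eq:jordan}. We get
$$(d\mu,\Ad(g)\lambda)=([g^{-1}dg,p+\nu]+dp+d\nu,\lambda)=dp_\lambda,$$
because $\lambda$ is central in $\lfr$ and orthogonal to $[\lfr,\lfr]$. Thus $p_\lambda$ and $H_u$ have the same differential at $x$, and hence the same skew-gradient.
\end{proof}

\begin{proof}[Proof of assertion 1 of Theorem \ref{Thm:add}]
Put $r=\rk\Phi$ and $\widehat K=\C(\widehat X)$. The functions $p_\lambda$ are algebraic over $\C(\psi)$, so they Poisson commute with each other and with $\Phi$. Let $E$ be the Poisson centralizer of $\Phi$ in $\widehat K$. It contains $K^\Phi$, so $\td E=n-r$.

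\emph{Step 1. The field $E$ is generated by $A$-eigenfunctions.}
By Sumihiro's theorem, $U$ contains a nonempty $A$-stable affine open subset. Hence $\widehat K$ is the fraction field of the ring $\mathcal R$ spanned by the rational eigenfunctions. This is a Laurent polynomial ring over $\widehat K^A$, graded by weights. Each $D=v(\Phi_i)$ commutes with all $v(p_\lambda)$, so it preserves every graded piece of $\mathcal R$.

Write a nonzero $f\in E$ as $f_1/f_2$ with coprime $f_1,f_2\in\mathcal R$. From $f_2Df_1=f_1Df_2$ we get $Df_1=qf_1$ and $Df_2=qf_2$ for some $q\in\mathcal R$. The Newton polytope of $qf_2$ is contained in that of $f_2$, so $q$ has weight zero. Thus $D$ multiplies every homogeneous component of $f_1$ and $f_2$ by $q$. This holds for each $i$, so the ratios of these components are eigenfunctions lying in $E$. They generate a field containing $f$.

\emph{Step 2. An upper bound for the rank.}
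Let $\Gamma$ be the lattice of weights of the eigenfunctions in $E$, and put $s=\rk\Gamma$. If $\lambda\in\afr$ annihilates $\Gamma$, then $v(p_\lambda)$ annihilates $E$ by Step 1. Since $\Phi$ is integrable, $v(p_\lambda)$ is a $\widehat K$-linear combination of the $v(\Phi_i)$. So $dp_\lambda$ is a combination of the $d\Phi_i$. Therefore
$$\rk(\Phi,\psi)=\rk(\Phi,p)\leqslant r+s.$$

\emph{Step 3. A lower bound for the codimension.}
Let $Z$ be a component of a fiber of $(\Phi,\psi)$, of codimension $c\geqslant r$. Suppose that $c<r+s$. Choose a closed irreducible $\widehat Z\subset\widehat X$ mapping onto $Z$. Then $p$ takes a constant value $b$ on $\widehat Z$, and $\widehat Z$ is a component of a fiber of $(\Phi,p)$. Put $f_\lambda=p_\lambda-(b,\lambda)$. If $c=0$, then all $f_\lambda$ vanish and $r=s=0$, which is excluded. So $c>0$.

The system $\Phi$ is equidimensional on $\widehat X$ as well. Take $x_1,\dots,x_r$ as in assertion 2 of Lemma \ref{Lem:coord} for $\widehat Z\subset\widehat X$. Together with all the $f_\lambda$ they define $\widehat Z$ near its general point. We can therefore complete them to a system of parameters by functions
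$$x_{r+i}=f_{\lambda_i},\qquad i=1,\dots,c-r.$$
At each step $\lambda_i$ has only to avoid finitely many proper subspaces of $\afr$, so we may take it in the cocharacter lattice. Since $\C(\widehat Z)$ is finite over $\C(Z)$, we may choose the $y_j$ in the local ring of $X$ along $Z$. Let $\Oo$ be given by Lemma \ref{Lem:coord}. As $X$ is a Poisson variety, all $\{y_j,y_l\}$ lie in $\Oo$.

Since $c-r<s$, some nonzero $\gamma\in\Gamma$ vanishes on all $\lambda_i$. Let $z\in E$ be an eigenfunction of weight $\gamma$, and choose $\lambda\in\afr$ with $\{z,f_\lambda\}=z$. The $x_i$ Poisson commute with each other, with $z$ and with $f_\lambda$. So $\pi(dz,df_\lambda)$ does not change when we subtract combinations of the $dx_i$ from its arguments. This gives
$$1=\frac{\{z,f_\lambda\}}{z}=\sum_{j,l}\{y_j,y_l\}\cdot\frac1z\frac{\partial z}{\partial y_j}\cdot\frac{\partial f_\lambda}{\partial y_l}.$$
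The derivations $\partial/\partial y_j$ are logarithmic and $f_\lambda\in\m$. Hence the right hand side lies in $\m$, a contradiction. Together with Step 2, this shows that $(\Phi,\psi)$ is equidimensional of rank $r+s$.

\emph{Step 4. Integrability.}
By Step 1, $E$ is generated over $E^A$ by $s$ elements. So $\td E^A\geqslant n-r-s$. The elements of $E^A$ Poisson commute with $(\Phi,\psi)$, and so do the coefficients of their minimal polynomials over $K$. Thus $\td K^{(\Phi,\psi)}\geqslant n-r-s$.
\end{proof}

A constant system is equidimensional and integrable. So $\psi$ itself is equidimensional.

\subsection{A relative estimate}\label{SS:rel}
For $\Phi=\psi$ the next estimate is a variant of the one proposed in \cite[Conjecture 6.4]{Lo}. We need it for larger systems $\Phi$.

\begin{Prop}\label{Prop:rel}
Let $\Phi$ be a $G$-invariant equidimensional involutive system of rank $r$ on $X$ whose components include those of $\psi$. Then every closed irreducible subvariety $Z$ of a fiber of $\Phi$ satisfies
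$$\codim_XZ\geqslant r+h-\rho(Z).$$
\end{Prop}
\begin{proof}
Put $c=\codim_XZ$. If $c=0$, then $r=0$ and $\rho(Z)=h$. So let $c>0$, and apply Lemma \ref{Lem:coord} with $x_1,\dots,x_r$ taken from $\Phi$. Denote by $D_1,\dots,D_{n-r}$ the derivations $x_1\partial/\partial x_i$ ($i>r$), $\partial/\partial y_j$. Denote by $\theta_1,\dots,\theta_{n-r}$ the corresponding forms $dx_i/x_1$, $dy_j$. The $D_\alpha$ form a basis of the annihilator of $\Phi$. In particular they are orbital for $\mu$, and we write $D_\alpha\mu=[u_\alpha,\mu]$. Consider the skew-symmetric matrices
$$S=\bigl(\omega_\mu(D_\alpha,D_\beta)\bigr),\qquad P=\bigl(\pi(\theta_\alpha,\theta_\beta)\bigr).$$

All the fields $u_*$, $u\in\g$, annihilate $\Phi$. So the $D_\alpha\mu$ span $[\g(K),\mu]$, and $\rk S=2h$. By Lemmas \ref{Lem:coord} and \ref{Lem:spec}, the entries of $S$ lie in $\Oo$, and its residue $\overline S$ has rank $2j(Z)$. This equals $2\rho(Z)$, because $\psi$ is constant on $Z$.

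We claim that
\begin{equation}\label{eq:SPS}
SPS=-S.
\end{equation}
Put $\sigma_\alpha=(u_\alpha,d\mu)$. The identity $\{H_u,H_w\}=H_{[u,w]}$ gives $\pi(\sigma_\alpha,\sigma_\beta)=S_{\alpha\beta}$. Next, $\sigma_\alpha(D_\beta)=(u_\alpha,[u_\beta,\mu])=S_{\alpha\beta}$. So $\sigma_\alpha$ differs from $\sum_\beta S_{\alpha\beta}\theta_\beta$ by a combination of $dx_1,\dots,dx_r$. These $r$ forms are $\pi$-orthogonal to each other and to all $\sigma_\alpha$, because $\Phi$ is involutive and $G$-invariant. Hence $SPS^{\mathsf T}=S$, which is \eqref{eq:SPS}.

Write $P=P_0+P_1$, where $P_0$ is the block $(\{y_j,y_l\})$ extended by zeros. The entries of $P_0$ lie in $\Oo$. The matrix $P_1$ is supported on $c-r$ rows and $c-r$ columns, so $\rk P_1\leqslant2(c-r)$. Let $W$ be the intersection of the image of $S$ with the kernel of $P_1$. Then
$$\dim W\geqslant2h-2(c-r).$$
By \eqref{eq:SPS}, every $w\in W$ satisfies $w=-SP_0w$. So the residues of the vectors in $W\cap\Oo^{n-r}$ lie in the image of $\overline S$. These residues form a $\kappa$-space of dimension $\dim W$. Therefore $2h-2(c-r)\leqslant2\rho(Z)$.
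\end{proof}

\begin{Cor}\label{Cor:glue}
Let $\Phi$ be as in Proposition \ref{Prop:rel}. Let $F$ be an equidimensional involutive system on $M$ whose components include those of $\chi$. Then $(\Phi,F\circ\mu)$ is equidimensional.
\end{Cor}
\begin{proof}
Put $s=\rk F$. Both $\Phi$ and $F\circ\mu$ contain $\psi$, so the joint system has rank at most $r+s-d$. Let $Z$ be a component of one of its fibers. Lemma \ref{Lem:semicont} gives $\rho(Z)=\rho(\overline{\mu(Z)})\leqslant d+h-s$. By Proposition \ref{Prop:rel}, $\codim_XZ\geqslant r+s-d$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:transfer}}\label{SS:transfer}
Put $s=\rk F=\rk(F\circ\mu)$. Suppose $F$ is equidimensional, and let $Z$ be a component of a fiber of $F\circ\mu$. On a dense open subset of $Z$, the tangent spaces to the fibers of $\psi|_Z$ are spanned by the values of orbital derivations, and $\omega_\mu$ has rank $2j(Z)$ on them. So a component $Z'$ of a general fiber of $\psi|_Z$ satisfies
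$$\dim Z'=\dim Z-e(Z),\qquad\rho(Z')=j(Z).$$
Apply Proposition \ref{Prop:rel} to $Z'$ with $\Phi=\psi$, and then Lemma \ref{Lem:semicont} to $\overline{\mu(Z)}$. We obtain
$$\codim_XZ\geqslant d+h-j(Z)-e(Z)=d+h-\rho(Z)\geqslant s.$$

Conversely, suppose $\mu(X)=M$ and $F\circ\mu$ is equidimensional. Let $\Lambda$ be a component of a fiber of $F$. All fibers of $\mu$ over $M$ have dimension at least $n-\dim M$. Hence $\codim_M\Lambda\geqslant\codim_X\mu^{-1}(\Lambda)\geqslant s$.\qed

\section{Shifts of the argument}\label{S:shift}
In Subsection \ref{SS:chi} we show that $\chi^a$ is equidimensional on every closed irreducible $G$-stable subvariety of $\g$. Theorems \ref{Thm:add} and \ref{Thm:chain} follow in Subsection \ref{SS:proof}, and Corollary \ref{Cor:free} in Subsection \ref{SS:free}. Subsection \ref{SS:ex} shows that several natural strengthenings are false.

\subsection{Fibers of $\chi^a$}\label{SS:chi}
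\begin{Prop}\label{Prop:shift}
Let $M\subset\g$ be a closed irreducible $G$-stable subvariety and $a\in\g$. Let $2h$ and $2h'$ be the maximal dimensions of the orbits $G\xi$ and $G(\xi+a)$ for $\xi\in M$.
\begin{enumerate}
\item The system $\chi^a|_M$ is involutive and equidimensional. Its fibers have dimension $h+h'-\frac12\dim Ga$.
\item Let $\xi\in M$ be general, and let $V_\xi$ be the span of the skew-gradients of the components of $\chi^a$ at $\xi$. Then $V_\xi$ consists of all vectors in $[\g,\xi]\cap\ker d_\xi\chi^a$ that are orthogonal to the centralizer $\g_a$ with respect to $(\cdot,\cdot)$.
\end{enumerate}
\end{Prop}

We let the shift vary in its orbit. Step 2 below is modeled on the isotropy of the global nilpotent cone \cite{Gi}, here for a projective line with three marked points.

\begin{proof}
Put $N=M\times\overline{Ga}\subset\g\oplus\g$ and $2m=2h+\dim Ga$. Let $\Pi(\xi,\eta)$ be the collection of coefficients of $t\mapsto\chi(\xi+t\eta)$. The system $\Pi$ is invariant under the diagonal action of $G$.

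\emph{Step 1. General fibers of $\Pi|_N$ have dimension at least $m+h'$.}
Let $(\xi,\eta)\in N$, and give the tangent space to its $G\times G$-orbit the sum of the Kirillov--Kostant forms. The span $V$ of the skew-gradients of the components of $\Pi$ is generated by the vectors
\begin{equation}\label{eq:V}
([u,\xi],t[u,\eta]),\qquad u=\nabla f(\xi+t\eta),\quad f\in\C[\g]^G,\ t\in\C.
\end{equation}
Here $u$ commutes with $\xi+t\eta$. If $u,u'$ correspond to $t\neq t'$, then $[u,u']$ is orthogonal to $\xi+t\eta$ and to $\xi+t'\eta$, hence to $\xi$ and $\eta$. By continuity this holds for $t=t'$ too. So $V$ is isotropic and $\chi^a$ is involutive, as is well known.

Now let $(\xi,\eta)$ be general, so that the orbit has dimension $2m$. Put $U=\{([u,\xi],[u,\eta])\mid u\in\g\}$. On $U$ the form is given by $(\xi+\eta,[u,u'])$, so it has rank $2h'$ there. We have
\begin{equation}\label{eq:incl}
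V+U\subset V^\angle\subset\ker d(\Pi|_N).
\end{equation}
The space $V$ lies in the kernel of the form on $V+U$. Hence $\dim(V+U)\geqslant\dim V+2h'$, while $\dim V^\angle=2m-\dim V$. Therefore
$$\dim\ker d(\Pi|_N)\geqslant\dim V^\angle\geqslant\tfrac12\bigl(\dim V^\angle+\dim(V+U)\bigr)\geqslant m+h'.$$
If the outer terms are equal, both inclusions in \eqref{eq:incl} are equalities.

\emph{Step 2. An identity on the nilpotent bicone.}
Let $\Lambda\subset\g\oplus\g$ be an irreducible subvariety on which $\Pi$ vanishes, and let $(\xi,\eta)$ be its generic point. We claim that
\begin{equation}\label{eq:add}
\omega_{\xi+\eta}=\omega_\xi+\omega_\eta\quad\text{on }\Der\C(\Lambda).
\end{equation}
Let $K'$ be an algebraic closure of $\C(\Lambda)$. The element $\zeta=\xi+t\eta\in\g(K'(t))$ is nilpotent, so all derivations of $K'(t)$ are orbital for it. Extend $D_1,D_2\in\Der\C(\Lambda)$ to $K'(t)$ by $D_it=0$, and put
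$$\varphi(t)=\omega_\zeta(D_1,D_2)\in K'(t).$$

Let $t_0\in K'$. The derivations $D_i'=D_i+(D_it_0)\partial_t$ and $(t-t_0)\partial_t$ are logarithmic at $t=t_0$, and the last one has zero residue. By Lemma \ref{Lem:spec}, $\omega_\zeta(D_1',D_2')$ is regular at $t_0$ and $\omega_\zeta(D_i',(t-t_0)\partial_t)$ vanishes there. So $\omega_\zeta(D_i',\partial_t)$ is regular at $t_0$. By bilinearity, so is $\varphi$. Thus $\varphi$ is a polynomial.

For $t_0\in\C$ we have $D_i'=D_i$, and the same lemma gives $\varphi(t_0)=\omega_{\xi+t_0\eta}(D_1,D_2)$. It also shows that $\varphi(t)/t=\omega_{\eta+\xi/t}(D_1,D_2)$ is regular at infinity, with value $\omega_\eta(D_1,D_2)$. Hence
$$\varphi(t)=\omega_\xi(D_1,D_2)+t\,\omega_\eta(D_1,D_2).$$
Setting $t=1$ we get \eqref{eq:add}.

\emph{Step 3. All fibers of $\Pi|_N$ have dimension at most $m+h'$.}
Let $Y$ be a component of a fiber, with $\dim Y>0$. Let $\Lambda$ be a component of its asymptotic cone, that is, of the affine cone over the points at infinity of its projective closure. Then $\dim\Lambda=\dim Y$. The components of $\Pi$ are homogeneous of positive degree and constant on $Y$, so they vanish on $\Lambda$. The inequalities
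$$\dim G\xi+\dim G\eta\leqslant2m,\qquad\dim G(\xi+\eta)\leqslant2h'$$
define a closed cone containing $N$, so they hold on $\Lambda$.

Both $\xi$ and $\eta$ are nilpotent on $\Lambda$. Therefore a dense open subset of $\Lambda$ lies in a single $G\times G$-orbit, of dimension at most $2m$. By \eqref{eq:add}, the symplectic form of this orbit has rank at most $2h'$ on $\Lambda$. In a symplectic space of dimension at most $2m$, a subspace on which the form has rank at most $2h'$ has dimension at most $m+h'$. So $\dim Y\leqslant m+h'$.

\emph{Step 4. Conclusion.}
By Steps 1 and 3, $\Pi|_N$ is equidimensional with fibers of dimension $m+h'$. The intersection of such a fiber with the open subset $M\times Ga$ is a homogeneous bundle over $Ga$ whose fiber is a fiber of $\chi^a|_M$. This proves assertion 1.

By Steps 1 and 3 and $G$-equivariance, $\ker d(\Pi|_N)=V+U$ at $(\xi,a)$ for general $\xi\in M$. Modulo $U$ the vector \eqref{eq:V} equals $((1-t)[u,\xi],0)$, so $V+U=(V_\xi\oplus0)+U$. Taking the vectors with zero second component, we obtain
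$$V_\xi^\angle=V_\xi+[\g_a,\xi]$$
in $[\g,\xi]$. Passing to skew-orthogonal complements gives assertion 2.
\end{proof}

In particular, in the notation of Section \ref{S:dim},
$$\rk\psi^a=d+h-h'+\tfrac12\dim Ga.$$

\subsection{Proofs of Theorems \ref{Thm:add} and \ref{Thm:chain}}\label{SS:proof}
\begin{proof}[Proof of assertion 2 of Theorem \ref{Thm:add}]
A $G$-invariant system Poisson commutes with all functions of $\mu$. So by assertion 1 we may replace $\Phi$ with $(\Phi,\psi)$. The system $\Psi=(\Phi,\psi^a)$ is involutive and equidimensional by Proposition \ref{Prop:shift} and Corollary \ref{Cor:glue}. It remains to prove that it is integrable.

Put $K=\C(X)$, $r=\rk\Phi$ and $E=K^\Phi$. The field $E$ is $G$-stable. Choose generators $q=(q_1,\dots,q_N)$ of $E$, and let $l$ be the dimension of the $K$-span of the vectors $u_*q\in K^N$, $u\in\g$.

We first show that $E$ has transcendence degree at most $l$ over $E^G$, following the usual proof of Rosenlicht's theorem. Let $I\subset K[T_1,\dots,T_N]$ be the ideal of the set of points $g^*q\in K^N$, $g\in G$. Its zero set is the closure of the image of a rational map $G_K\dashrightarrow\mathbb A^N_K$. The differential of this map has rank $l$ at every point of the dense subset $G(\C)$, so the zero set has dimension $l$. The ideal $I$ is stable under $G$ and under the $v(\Phi_i)$, acting on coefficients. Hence its reduced Gr\"obner basis has coefficients in $E^G$. Since $q$ is a zero of $I$, the bound follows.

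Thus the annihilator of $E^G$ in $\Der K$ has dimension at most $r+l$. It contains $V(\Phi)$ and all $u_*$. These span a space of dimension at least $r+l$, because $V(\Phi)$ annihilates $q$. So they span the annihilator.

Now let $D\in\Der K$ annihilate $K^\Psi$. We must show that $D\in V(\Psi)$. The field $K^\Psi$ contains $E^G$, the components of $\psi^a$, and the $H_w$ with $w\in\g_a$. By the above, modulo $V(\Phi)$ we may assume $D=u_*$ with $u\in\g(K)$, the notation being extended $K$-linearly. Assertion 2 of Proposition \ref{Prop:shift} gives $D\mu\in V_\mu$. For a polynomial $f$ on $\g$ we have $v(f\circ\mu)=(\nabla f(\mu))_*$. So after subtracting an element of $V(\psi^a)$ we may assume that $[u,\mu]=0$. By Lemma \ref{Lem:spec}, the form $(u,d\mu)$ then vanishes on all derivations annihilating $\psi$. It is therefore a combination of the $d\psi_i$, and $D\in V(\psi)$.
\end{proof}

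\begin{proof}[Proof of Theorem \ref{Thm:chain}]
For $i<j$ the group $G_j$ lies in the centralizer of $a_i$ in $G_i$. So $\psi^{a_i}_{G_i}$ is $G_j$-invariant. Start with a constant system, and apply assertion 2 of Theorem \ref{Thm:add} to $G_1,\dots,G_k$ in turn.
\end{proof}

\subsection{Proof of Corollary \ref{Cor:free}}\label{SS:free}
Put $\g_{k+1}=0$. Let $\kfr_i=\bigcap_{g\in G_i}\Ad(g)\g_{i+1}$ be the largest ideal of $\g_i$ contained in $\g_{i+1}$, and let $\g_i'$ be a complementary ideal. The center of $U(\g_i)$ is the tensor product of the centers of $U(\kfr_i)$ and $U(\g_i')$. The first factor is central in $U(\g_{i+1})$. So our subalgebra is generated by central lifts of the basic invariants $f_1,\dots,f_q\in S(\g)$ of all the $\g_i'$. For the same reason, $f_1,\dots,f_q$ generate the same algebra as all the $S(\g_i)^{G_i}$ together.

Let us check that $f_1,\dots,f_q$ are algebraically independent. Fix a maximal torus $T_i\subset G_i$. Each $\tfr_i\cap\Ad(g)\g_{i+1}$, $g\in G_i$, is the Lie algebra of a subtorus. There are countably many subtori. If the Lie algebra of one of them is not contained in $\kfr_i$, then it lies in $\Ad(g)\g_{i+1}$ only for $g$ in a proper closed subset of $G_i$. Hence, after conjugating $T_i$, we have $\tfr_i\cap\g_{i+1}\subset\kfr_i$.

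At a regular point of $\tfr_i$, the differentials of the basic invariants of $\g_i'$ form a basis of $\tfr_i\cap\g_i'$. This space meets $\g_{i+1}$ trivially. So these invariants are algebraically independent over $S(\g_{i+1})$, and the claim follows by descending induction on $i$.

Apply Theorem \ref{Thm:chain} with all $a_i=0$ to $X=T^*G\cong G\times\g$, where $\mu$ is the second projection. We see that the zero set of $f_1,\dots,f_q$ in $\g$ has codimension $q$. So these homogeneous elements form a regular sequence, and $S(\g)$ has a homogeneous basis over $\C[f_1,\dots,f_q]$. Passing to symbols shows that the lifts of the $f_j$ are algebraically independent, and that any lift of this basis is a left and a right basis of $U(\g)$.\qed

\subsection{Some counterexamples}\label{SS:ex}
Below $x_i,y_i$ are Darboux coordinates on a symplectic vector space.

\begin{Ex}\label{Ex:commute}
Two commuting shifted invariant moment maps need not be jointly equidimensional. Let $G=\Sp_4$ and $X=\C^4$. The matrix $\mu$ has rank at most 1 and square zero. If $a^2=0$, then
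$$\tr(\mu+ta)^2=2tH_a,\qquad\tr(\mu+ta)^4=2t^2H_a^2.$$
So the components of $\psi^a$ generate $\C[H_a]$. Choose $a,a'$ with $H_a=x_1^2$ and $H_{a'}=x_1x_2$. Both have square zero. The system $(\psi^a,\psi^{a'})$ is involutive of rank 2, but it vanishes on the divisor $x_1=0$. Thus in assertion 2 of Theorem \ref{Thm:add}, invariance cannot be weakened to Poisson commutation.
\end{Ex}

\begin{Ex}
Integrability cannot be dropped from Theorem \ref{Thm:add}. Let $\C^\times$ act on $\C^4$ with $\psi=x_1y_1$. The function $\Phi=x_1y_1x_2$ is invariant and equidimensional. The system $(\Phi,\psi)$ has rank 2 and vanishes on a divisor.
\end{Ex}

\begin{Ex}
In Theorem \ref{Thm:transfer} it is not enough that $F$ be equidimensional on $\g$. Take $G=\GL_3$, $X=T^*\C^3$ and $F(\xi)=(\xi_{12},\xi_{13})$. Then $F\circ\mu=(x_1y_2,x_1y_3)$ is not equidimensional. This is the moment map of a commutative unipotent subgroup, so reductivity is needed in Theorem \ref{Thm:add}.

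Involutivity is needed in Theorem \ref{Thm:transfer} as well. For $\SL_2$ acting on binary cubics, $\mu$ is proportional to the Hessian. Its general fibers are curves, while its zero fiber is the surface of cubes. So the theorem fails for the identity map of $\g$.
\end{Ex}

\begin{Ex}\label{Ex:disconnected}
Let $X$ be the space of pairs of binary cubics, $G_1=\SL_2\times\SL_2$, $G_2$ the diagonal, and $a_1=a_2=0$. Write $\mu_{G_1}=(\mu',\mu'')$. Up to a linear change of coordinates and zero components, $\Psi$ is given by the three scalar products
$$(\mu',\mu'),\qquad(\mu'',\mu''),\qquad(\mu',\mu'').$$
The first two are proportional to the discriminants of the cubics. A nonzero level set of the discriminant is a single $\SL_2$-orbit, on which the moment map is semisimple. So a general fiber of $\Psi$ is an image of
$$\SL_2\times\{g\in\SL_2\mid g_{11}g_{22}=c\},\qquad c\neq0,1,$$
and it is irreducible. In particular, $\C[\Psi]$ is integrally closed in $\C[X]$, and the Stein factorization used in \cite{Lo} does not change $\Psi$.

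On the fiber over $(0,0,1)$, both cubics have zero discriminant and nonzero Hessian. So they lie in the orbit of $x^2y$, which has trivial stabilizer. The moment map sends $x^2y$ to a nonzero nilpotent element $e$. The fiber is therefore isomorphic to
$$\SL_2\times\{g\in\SL_2\mid(e,\Ad(g)e)=1\}.$$
In a basis where $e$ is upper triangular, $(e,\Ad(g)e)$ is a nonzero multiple of $g_{21}^2$. Hence this fiber has two connected components.
\end{Ex}

\section{Some open problems}\label{S:open}
Example \ref{Ex:commute} uses nilpotent shifts, and we have not settled the semisimple case.

\begin{Que}
Is every finite family of pairwise Poisson commuting maps $\psi_{G_i}^{a_i}$ with semisimple $a_i$ jointly equidimensional?
\end{Que}

Example \ref{Ex:disconnected} leaves the following question.

\begin{Que}
For which symplectic modules and chains of subgroups are all fibers of the Stein factorization of $\Psi$ connected?
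\end{Que}

\section{Notation and conventions}\label{S:not}
Lie algebras are denoted by the German letters corresponding to their groups. A property holds at a general point if it holds on a dense open subset.

\medskip
\noindent\begin{tabular}{p{2.6cm}p{9.2cm}}
$\chi$, $\chi^a$ & the adjoint quotient and its shift by $a$\\
$\psi$, $\psi^a$ & their compositions with the moment map $\mu$\\
$H_u$, $u_*$ & the Hamiltonian and the velocity field of $u\in\g$\\
$\pi$, $v(f)$ & the Poisson bivector and the skew-gradient of $f$\\
$\rk\Phi$ & the dimension of the closure of the image of $\Phi$\\
$K^\Phi$ & the Poisson centralizer of $\Phi$ in $K$\\
$V(\Phi)$ & the span of the skew-gradients of the components of $\Phi$\\
$V^\angle$ & the skew-orthogonal complement of $V$\\
$\omega_\xi$ & the form on orbital derivations from Lemma \ref{Lem:spec}\\
$e$, $j$, $\rho$ & the invariants from Definition \ref{defi:rho}
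\end{tabular}

\end{document}
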